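\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage{microtype}
\usepackage[a4paper,margin=31mm]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{\kappa}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Int}{Int}

\title[Kazhdan constants for minimal generating sets]
{Uniform Kazhdan Constants for\\ Minimal Generating Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $d\ge2$ we construct a torsion-free acylindrically hyperbolic
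group $\Gamma$ with property~$(T)$ which needs $d$ generators and has only
one generating $d$-tuple up to automorphism.  It satisfies
\[
 \kk_{\le d}(\Gamma)>0,\qquad \kk_{\le d+1}(\Gamma)=0,
\]
where $\kk_{\le r}$ is the infimal Kazhdan constant of a generating set with
at most $r$ elements.  The second assertion holds for every $d$-generated
acylindrically hyperbolic group.  Thus the minimal question, which Gelander,
Lubotzky and Yao posed for linear groups, has a negative answer for
acylindrically hyperbolic groups.  We show that it has a positive answer for
torsion-free word-hyperbolic groups.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

The Kazhdan constant of a group $\Gamma$ with respect to a finite generating
set $S$ is
\[
 \kk(\Gamma,S)=\inf_{\pi}\ \inf_{\|\xi\|=1}\ \max_{s\in S}\|\pi(s)\xi-\xi\|,
\]
where $\pi$ runs over the unitary representations without nonzero invariant
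vectors.  Its positivity is property~$(T)$ and does not depend on $S$, but
its value does.  Write $d(\Gamma)$ for the least size of a generating set,
and for $r\ge d(\Gamma)$ let
\[
 \kk_{\le r}(\Gamma)=\inf\{\kk(\Gamma,S):\langle S\rangle=\Gamma,\ |S|\le r\}.
\]
A generating set of size $d(\Gamma)$ is called \emph{minimal}.

Lubotzky asked whether Kazhdan constants can be bounded below independently
of the generators.  Gelander and \.{Z}uk \cite{GZ} found the first Kazhdan
groups for which they cannot.  Osin \cite{Osin} showed that no infinite
hyperbolic group has such a bound, and Lubotzky and Yao \cite{LY} showed the
same for infinite linear groups.  On the other hand, Osin and Sonkin
\cite{OS} produced infinite periodic groups which do have one.

Attention has since turned to the number of generators.  Yao \cite{Yao}
proved that $\kk_{\le2}(\mathrm{SL}_n(\mathbb Z))=0$ for $n\ge3$.  Gelander,
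Lubotzky and Yao \cite{GLY} proved that $\kk_{\le d(\Gamma)+2}(\Gamma)=0$
for infinite linear groups and for non-elementary convergence groups.  They
left the acylindrically hyperbolic case open, and they posed the
\emph{minimal question}: is $\kk_{\le d(\Gamma)}(\Gamma)=0$ for all infinite
linear groups?  The underlying issue is whether the spare generators in
these theorems are only a convenience of the ping-pong method.  Our main
result shows that a spare generator can be indispensable.

\begin{theorem}\label{thm:main}
For every $d\ge2$ there is a torsion-free acylindrically hyperbolic group
$\Gamma$ with property~$(T)$ and $d(\Gamma)=d$, such that $\Aut(\Gamma)$
acts transitively on the generating $d$-tuples of $\Gamma$.  In particular,
\[
 \kk_{\le d}(\Gamma)>0.
\]
Moreover, every proper subgroup of $\Gamma$ generated by $d$ elements is
free.
\end{theorem}

Like a free group, this infinite Kazhdan group therefore has just one Cayley
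graph on a minimal set of generators.  One additional generator destroys
the uniformity.

\begin{theorem}[One extra generator]\label{thm:extra}
Let $\Gamma$ be a finitely generated group which is acylindrically
hyperbolic or, more generally, acts highly transitively on an infinite set.
Then $\kk_{\le d(\Gamma)+1}(\Gamma)=0$.
\end{theorem}

Together the two theorems settle the acylindrically hyperbolic case, with a
bound which is optimal for every value $d(\Gamma)\ge2$.  Since
non-elementary convergence groups are acylindrically hyperbolic \cite{Sun},
Theorem~\ref{thm:extra} also sharpens \cite[Theorem~1.2]{GLY}.  For
torsion-free hyperbolic groups the extra generator is not needed.

\begin{theorem}[Hyperbolic groups]\label{thm:hyperbolic}
If $\Gamma$ is a torsion-free non-elementary word-hyperbolic group, then
$\kk_{\le d(\Gamma)}(\Gamma)=0$.
\end{theorem}

This answers the minimal question for torsion-free cocompact lattices in
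$\mathrm{Sp}(n,1)$.  We do not settle it for general linear groups.
Proposition~\ref{prop:linear} shows, however, that Nielsen moves on an
arbitrary minimal tuple cannot settle it: some infinite linear Kazhdan group
has a Nielsen class of generating pairs on which the Kazhdan constant does
not vary.

The group in Theorem~\ref{thm:main} is a characteristic quotient of a free
group.  The closest earlier construction is that of Coulon and
Fournier-Facio \cite{CF}, who obtained infinite simple characteristic
quotients by small cancellation in $\Aut(F_d)$, using \cite{GH}.  Being
characteristic controls one Nielsen class, whereas we must control all
generating tuples.  For this we use the graph method of Arzhantseva and
Ol'shanskii \cite{AO}, which Kapovich and Schupp \cite{KS} applied to
Nielsen classes in generic groups.  Property~$(T)$ comes from a randomly
labelled expander, as in the work of Gromov, Silberman, and Ollivier and
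Wise \cite{Gromov,Silberman,OW}.  What is new is an explicit presentation to
which both methods apply although it is invariant under all of $\Aut(F_d)$.

\subsection{Sketch of proof}
Let $F$ be free on $x_1,\ldots,x_d$.  We label the edges of an expander by
elements of $F$ so that killing its cycles gives property~$(T)$, and then
kill all automorphic images of these cycles.  Word length is of no use for
such a presentation, since automorphisms distort it without bound.  We
measure words instead by counting their \emph{runs}, the subwords which are
high powers of automorphic images of
\[
 c=x_1^2\cdots x_d^2.
\]
A cut-vertex argument shows that an automorphism changes the exponent of a
run by a bounded amount, with a bound depending only on $d$.

We choose the labels so that a path in the expander produces one run at
each vertex, with a random exponent.  If two automorphic images of the
expander share a long path, the exponents identify a long part of that path
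in the expander.  The two automorphisms then differ by one which fixes many
conjugates of $c$, and the Bestvina--Handel theorem forces it to be the
identity.  This gives graphical small cancellation.

Finally, we lift a generating $d$-tuple of the quotient to $F$, choosing the
lift whose core graph has the fewest runs.  If this graph is not the rose,
it must read most of a relator.  Randomness of the labels forces one arc to
carry many runs of that relator.  Exchanging part of this arc for the short
remainder of the relator lowers the number of runs, a contradiction.  So the
lift is a basis.

\section{Axes and automorphisms}\label{sec:axes}

Fix $d\ge2$ and let $T$ be the Cayley tree of $F$.  We identify $F$ with the
group of inner automorphisms.  A \emph{line} is an oriented bi-infinite
geodesic in $T$.  It is determined by its endpoints, so the action of
$\Aut(F)$ on $\partial F$ induces an action on lines.  For an oriented edge
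$e$, let $V(e)\subset\partial F$ be the clopen set of ends lying ahead of
$e$.  Two subsets of $\partial F$ \emph{cross} if each of them and its
complement meets both the other and its complement.  No two sets $V(e)$
cross.

Let $h_0$ be the oriented axis of $c$.  The \emph{turn} of $h_0$ at a vertex
is the pair of labels of the two edges of $h_0$ leaving that vertex.  The
$2d$ turns in a period are $\{x_i^{-1},x_i\}$ and $\{x_i^{-1},x_{i+1}\}$,
with $i$ taken modulo $d$.  They form a cycle through all $2d$ letters.  The
next lemma is a form of Whitehead's cut-vertex argument \cite{Whitehead}.

\begin{lemma}[Cut vertex]\label{lem:cut}
Let $U=\phi(V(e))$ with $\phi\in\Aut(F)$.  Then $h_0$ does not contain
$2d+1$ consecutive edges $e'$ such that $V(e')$ crosses $U$.
\end{lemma}

\begin{proof}
Suppose that it does.  Since $U$ is clopen, the edges $e'$ of $T$ for which
$V(e')$ crosses $U$ form a finite forest $C$.  Choose a vertex $p$ which is
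left by exactly one edge of $C$, say with label $x$.  For a letter $y$, let
$V_y$ be the set of ends in direction $y$ from $p$.  If $y\ne x$, the
complement of $V_y$ contains $V_x$, and so meets both $U$ and $U^c$.  As
$V_y$ does not cross $U$, it lies in $U$ or in $U^c$.  Both cases occur,
because $V_x$ crosses $U$.

The cycle of turns remains connected when $x$ is deleted.  Hence some turn
$\{y,z\}$ has $V_y\subset U$ and $V_z\subset U^c$.  By assumption, $h_0$
makes this turn at a vertex $q$ between two edges of $C$.  For $f=pq^{-1}$,
both $V_y$ and $V_z$ then meet $fU$ and its complement.  Thus $fU$ crosses
$U$.  Applying $\phi^{-1}$, we find that $V(\phi^{-1}(f)e)$ crosses $V(e)$,
which is impossible.
\end{proof}

A \emph{rail} is a line $h=\phi h_0$, with $\phi\in\Aut(F)$, or the reverse
of such a line.  Its stabilizer in $F$ is generated by $\phi(c)$, whose
translation length we denote by $|h|$.  For a finite or infinite oriented
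geodesic $\gamma$, put
\[
 \alpha(h,\gamma)=\pm\frac{\operatorname{length}(h\cap\gamma)}{|h|},
\]
with the positive sign if the orientations agree.  This is a relative of
the twisting numbers of Clay and Pettet \cite{CP}.  Put $K=2d+7$.

\begin{lemma}[Invariance of exponents]\label{lem:invariance}
Let $h$ be a rail.
\begin{enumerate}[label=(\alph*)]
\item For every line $\gamma$ and every $\phi\in\Aut(F)$, the numbers
$\alpha(\phi h,\phi\gamma)$ and $\alpha(h,\gamma)$ differ by at most $K$, or
are both infinite with the same sign.
\item If a rail $h'$ is neither $h$ nor its reverse, then
$|\alpha(h,h')|\le K$.
\end{enumerate}
\end{lemma}

\begin{proof}
The infinite case of (a) occurs exactly when $h$ and $\gamma$ share an
endpoint, and is clear.  Suppose that they do not, and first let $h=h_0$.
List the sets $V(e')$, for $e'$ along $h_0$, as a decreasing sequence
$(V_i)_{i\in\mathbb Z}$, so that $cV_i=V_{i+2d}$.  Take an edge $e$ of
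$\phi h_0$ and put $U=\phi^{-1}(V(e))$.  The set $U$ and all $V_i$ contain
the attracting point of $c$ and omit the repelling point.  Let $i$ be
maximal with $U\subset V_i$.  Then
\begin{equation}\label{eq:sandwich}
 V_{i+2d+1}\subset U\subset V_i,
\end{equation}
since otherwise $V_{i+1},\ldots,V_{i+2d+1}$ would all cross $U$, contrary to
Lemma~\ref{lem:cut}.

For an endpoint $\xi$ of $\gamma$, put $p(\xi)=\max\{j:\xi\in V_j\}$ and
$q(\xi)=\max\{j:\xi\in c^jU\}$.  By \eqref{eq:sandwich},
\[
 0\le \frac{p(\xi)-i}{2d}-q(\xi)\le2.
\]
The increment of $p/2d$ between the endpoints of $\gamma$ is
$\alpha(h_0,\gamma)$.  The increment of $q$ is the signed number of edges
$\phi(c)^je$ on $\phi\gamma$, which is within $1$ of
$\alpha(\phi h_0,\phi\gamma)$.  This proves (a) for $h_0$ with the bound
$3$.  For $h=\psi h_0$, comparing both numbers with
$\alpha(h_0,\psi^{-1}\gamma)$ gives the bound $6$.

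In (b) we may therefore assume that $h'=h_0$, at a cost of $6$.  Axes of
noncommuting elements of $F$ overlap in less than the sum of their
translation lengths.  Hence $|\alpha(h,h_0)|\le(|h|+2d)/|h|\le2d+1$.
\end{proof}

\medskip
\paragraph{\bf Runs.}
An integer $L>10K$ will be fixed in Section~\ref{sec:expander}.  A
\emph{run} of a geodesic $\gamma$ is a rail $h$ with
$\alpha(h,\gamma)\ge L/2$, and its \emph{interval} is $h\cap\gamma$.  By
Lemma~\ref{lem:invariance}(b), no such interval is covered by two others.
Thus the runs are linearly ordered along $\gamma$, and a point of $\gamma$
lies in at most two intervals.  For a finite segment $\gamma$, let
$\mu(\gamma)$ be its number of runs.  This depends only on the reduced word
labelling $\gamma$ and is unchanged by reversal.  If $\gamma$ is cut into
$\gamma_1$ and $\gamma_2$, then
\begin{equation}\label{eq:additive}
 |\mu(\gamma)-\mu(\gamma_1)-\mu(\gamma_2)|\le2.
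\end{equation}

\begin{lemma}[Order of runs]\label{lem:order}
Let $h,h'$ be distinct runs of a line $\gamma$ with finite intervals, and
suppose that $\phi h,\phi h'$ are runs of $\phi\gamma$.  Then the two pairs
occur in the same order.
\end{lemma}

\begin{proof}
Let $\beta$ be the line from the initial endpoint of $\gamma$ to the
terminal endpoint of $h'$.  If $h$ precedes $h'$, then
$\alpha(h,\beta)\ge L/2$.  Otherwise $h\cap\beta\subset h'$, and
$|\alpha(h,\beta)|\le K$.  The same alternative holds after applying $\phi$,
and Lemma~\ref{lem:invariance}(a) prevents a change of case.
\end{proof}

\section{The labelled expander}\label{sec:expander}

\paragraph{\bf Core graphs.}
A \emph{core graph} is a finite connected graph immersed in the rose
$F\backslash T$, with all degrees at least two.  The core graph of a
nontrivial finitely generated subgroup $J\le F$ is the quotient by $J$ of
its minimal invariant subtree.  It is the rose only when $J=F$.  Call a core
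graph \emph{small} if it has rank at most $d$ and is not the rose.  Mark its
vertices of degree at least three, or any one vertex if it is a circle.
The marked vertices cut a small core graph into at most $3d-3$ \emph{arcs}.
They cut a reduced path into \emph{blocks}, each of which, apart from the
first and the last, is a whole arc.

For odd $\ell=2k+1\ge3$, let $W$ be the set of reduced words of length
$\ell$ which do not begin with $x_1$ or $x_d^{-1}$ and do not end with
$x_1^{-1}$ or $x_d$.  Then $W=W^{-1}$, and $c^{\pm1}wc^{\pm1}$ is reduced
for $w\in W$ and all signs.  Put $m=|W|\ge(2d-1)^{\ell-2}$.

\begin{lemma}[Connecting words]\label{lem:words}
The set $W$ generates $F$.  There is $\delta=\delta(d)\in(0,1)$ such that,
for large $\ell$, at most $m^{1-\delta}$ words of $W$ can be read from any
given vertex of a small core graph.
\end{lemma}

\begin{proof}
The set $W$ contains $x_d^kx_ix_d^{-k}$ for $i<d$, as well as
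$x_d^{k+1}x_1^k$ and $x_d^kx_1^{k+1}$.  The quotient of the last two is
$x_d^k(x_dx_1^{-1})x_d^{-k}$, which proves generation.

In a small core graph, $\sum_v(\deg v-2)\le2d-2$.  If a vertex has degree
$2d$, all the others have degree two, and at least two edges lead from it to
such vertices.  In all cases, a reduced path has at most $(2d-1)^2-1$
reduced extensions by two edges.  So at most $2d((2d-1)^2-1)^k$ reduced
paths of length $\ell$ start at a vertex.
\end{proof}

We now fix
\begin{equation}\label{eq:constants}
 \eps=\frac{\delta}{6d},\qquad \eta=\frac{\eps}{100d},\qquad
 \lambda=\frac{\eta}{100},\qquad L=10(K+\ell),
\end{equation}
where $\ell$ is sufficiently large in terms of $d$.  Let $D=402$.  By
\cite{LPS}, there are connected $D$-regular graphs $\Theta$ of arbitrarily
large girth $g$, with at most $D^{2g}$ vertices, whose normalized adjacency
operator has second largest eigenvalue at most $1/10$.  From now on, $g$ is
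sufficiently large in terms of $d$ and $\ell$.

At each vertex of $\Theta$, choose an injection $\iota$ from the oriented
edges leaving it to $\{0,\ldots,m-1\}$.  For each oriented edge choose
$w(e)\in W$, subject to $w(\bar e)=w(e)^{-1}$.  The \emph{type} of $e$ is
$(\iota(e),w(e),\iota(\bar e))$, and its label is
\[
 z(e)=c^{L\iota(e)}\,w(e)\,c^{-L\iota(\bar e)}.
\]
A reduced path $e_1\cdots e_n$ has \emph{angles}
$a_t=\iota(e_{t+1})-\iota(\bar e_t)\ne0$.  Its \emph{word} is the reduced
word
\[
 w(e_1)\,c^{La_1}\,w(e_2)\cdots c^{La_{n-1}}\,w(e_n),
\]
and we call the subwords $c^{La_t}$ its \emph{$c$-factors}.

\begin{proposition}[Generic labels]\label{prop:labels}
The choices can be made so that the following hold.
\begin{enumerate}[label=(\roman*)]
\item If two reduced paths with $n=\lceil\lambda g\rceil$ edges have the
same sequence $(|a_t|)$, then they have a common subpath with at least $n/3$
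edges, in the same position in both.
\item If the word of a reduced path with $n$ edges, $\lambda g/4\le n<g$, is
read in a small core graph, then some block contains at least $\eps n$ whole
$c$-factors.
\item Among ordered pairs of distinct edges with a common origin, the
frequency of each pair of types $(i,w,j),(i',w',j')$ with $i\ne i'$ is
between $0.99$ and $1.01$ times the uniform frequency.
\end{enumerate}
\end{proposition}

\begin{proof}
Make the choices at all vertices and unoriented edges uniformly and
independently.  We show that each property fails with probability tending
to zero as $g\to\infty$.  There are at most $D^{2g+n}$ reduced paths with
$n$ edges, and they are embedded when $n<g$.

(i) Fix two paths $(v_t),(v'_t)$ without such a common subpath.  Since
$2n<g$, the indices with $v_t=v'_t$ form an interval.  So at least $n/2$
interior indices have $v_t\ne v'_t$.  Each pair $\{v_t,v'_t\}$ meets at most
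two others, and we can select at least $n/6$ disjoint ones.  The
corresponding events $|a_t|=|a'_t|$ are independent, each of probability at
most $2/m$.  The failure probability is at most $D^{4g+2n}(2/m)^{n/6}$,
which tends to zero if $\ell$ is large.

(ii) Fix the path and all values of $\iota$.  We count the sequences
$(w(e_t))$ having a reading that violates (ii).  In such a reading, each
block meets at most $\eps n+1$ of the words $w(e_t)$.  Select the first
block, the last block, and one block for each arc traversed in full.  There
are at most $3d$ selected blocks.  Record their positions in the word, the
coincidences among their endpoints, and the words $w(e_t)$ that they meet.
The number of records is at most $n^{O(1)}m^{3d\eps n}$, with an implied
constant independent of $g$.

The record determines the labelled subgraph formed by the fully traversed
arcs, and the vertex at which the second block starts.  Each unrecorded
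$w(e_t)$ is read in this subgraph, from a vertex determined by the earlier
words.  By Lemma~\ref{lem:words}, it has at most $m^{1-\delta}$ possible
values.  The probability of a violation for this path is thus at most
\[
 n^{O(1)}m^{3d\eps n}m^{(1-\delta)n}m^{-n}=n^{O(1)}m^{-\delta n/2}.
\]
For large $\ell$, the sum over all paths and all $n\ge\lambda g/4$ tends to
zero.

(iii) The pair of types of a given pair of edges has the stated uniform
distribution, and depends only on choices made within distance one of their
origin.  Each count therefore has variance $O(|\Theta|)$, and Chebyshev's
inequality applies.
\end{proof}

Fix such a labelling and a base vertex of $\Theta$.  Let $R\le F$ be the
group of products $z(e_1)\cdots z(e_n)$ over closed paths at the base vertex.
The next proof is a variant of the arguments in \cite{Silberman,Zuk}.

\begin{lemma}[Spectral estimate]\label{lem:kazhdan}
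The group $\Gamma_0=F/\langle\!\langle R\rangle\!\rangle$ has
property~$(T)$.
\end{lemma}

\begin{proof}
Let $\pi$ be a unitary representation of $\Gamma_0$ and let $\xi$ be a
vector.  Write $z=c^{Li}wc^{-Lj}$ for a uniformly random type $(i,w,j)$.
Its distribution is symmetric, and its support contains the generating set
$W$.  Put
\[
 \Delta=1-\mathbb E\,\pi(z),\qquad
 E=\mathbb E\|\pi(z)\xi-\xi\|^2=2\langle\Delta\xi,\xi\rangle.
\]
Multiplying labels along paths from the base vertex assigns an element
$z_v\in\Gamma_0$ to each vertex $v$.  Put $f(v)=\pi(z_v)\xi$.  For $k=1,2$,
let $E_k$ be the mean of $\|f(v)-f(v')\|^2$, where $v'$ is reached from a
uniform vertex $v$ by $k$ steps of the simple random walk.  The eigenvalue
bound gives $E_2\le1.1E_1$, and Proposition~\ref{prop:labels}(iii) gives
$E_1\le1.01E$ and
\[
 E_2\ge0.99\Bigl(1-\frac1D\Bigr)\,
       \mathbb E\bigl[\|\pi(z)\xi-\pi(z')\xi\|^2\bigm|i\ne i'\bigr].
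\]
Let $u_i$ be the mean of $\pi(z)\xi-\mathbb E\,\pi(z)\xi$ given $i$.  Since
$\sum_iu_i=0$, the mean of $\langle u_i,u_{i'}\rangle$ over $i\ne i'$ is
nonpositive.  The conditional expectation above is therefore at least twice
the variance of $\pi(z)\xi$, that is, at least $2(E-\|\Delta\xi\|^2)$.
Hence $1.9(E-\|\Delta\xi\|^2)\le1.2E$, and so
\[
 \|\Delta\xi\|^2\ge E/4=\tfrac12\langle\Delta\xi,\xi\rangle.
\]
The spectrum of $\Delta$ thus avoids $(0,\frac12)$ for every $\pi$, which
proves property~$(T)$.
\end{proof}

\section{Invariant small cancellation}\label{sec:cancellation}

The group of Theorem~\ref{thm:main} is
\[
 \Gamma=F/N,\qquad N=\langle\phi(R):\phi\in\Aut(F)\rangle.
\]
The subgroup $N$ is characteristic, and $\Gamma$ has property~$(T)$ by
Lemma~\ref{lem:kazhdan}.

The core graph of $R$ is obtained as follows.  Replace each vertex of
$\Theta$ by a path labelled $c^{L(m-1)}$.  For each edge $e$, join the point
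after $c^{L\iota(e)}$ at its origin to the point after $c^{L\iota(\bar e)}$
at its terminus by a path labelled $w(e)$, and then trim the loose ends.  No
folding is possible.  Let $Y_\phi$ be the minimal invariant subtree of
$\phi(R)$, and put $Y=Y_{\mathrm{id}}$.  Lines $\gamma\subset Y$ correspond
to bi-infinite reduced paths in the universal cover $\widetilde\Theta$.  The
lines in $Y_\phi$ are their images $\phi\gamma$, and every segment of
$Y_\phi$ lies on one of them.

\begin{lemma}[Runs of relators]\label{lem:runs}
Let $\gamma\subset Y$ be a line with angles $(a_t)_{t\in\mathbb Z}$.  Let
$h_t$ be the translate of $h_0$ carrying its $t$-th $c$-factor, reoriented
along $\gamma$.  For every $\phi\in\Aut(F)$, the runs of $\phi\gamma$ are
exactly the rails $\phi h_t$, in this order, and
\[
 \bigl|\alpha(\phi h_t,\phi\gamma)-L|a_t|\bigr|\le K.
\]
\end{lemma}

\begin{proof}
By the definition of $W$, the intersection $h_t\cap\gamma$ is exactly the
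$t$-th $c$-factor.  A rail $h$ other than the $h_t$ and their reverses
cannot contain a whole $c$-factor, by Lemma~\ref{lem:invariance}(b).  So
$h\cap\gamma$ lies in two consecutive $c$-factors and the word between them,
and $|\alpha(h,\gamma)|\le2K+\ell$.  Since $3K+\ell<L/2\le L-K$, the result
follows from Lemmas~\ref{lem:invariance}(a) and~\ref{lem:order}.
\end{proof}

\begin{proposition}[Short overlaps]\label{prop:overlaps}
If $Y_\phi\cap Y_\psi$ contains a segment $\sigma$ with
$\mu(\sigma)\ge2\lambda g$, then $\psi^{-1}\phi\in R$.
\end{proposition}

\begin{proof}
Extend $\sigma$ to lines $\phi\gamma$ and $\psi\gamma'$, where
$\gamma,\gamma'\subset Y$.  All but at most four runs of $\sigma$ have
intervals avoiding its endpoints.  They are consecutive runs of both lines,
with the same values of $\alpha$.  Put $n=\lceil\lambda g\rceil$.  After
shifting indices, Lemma~\ref{lem:runs} and $2K<L$ give
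\[
 \psi^{-1}\phi\,h_t=h'_t,\qquad |a_t|=|a'_t|,\qquad 1\le t<n.
\]
By Proposition~\ref{prop:labels}(i), the two corresponding paths in $\Theta$
have a common subpath with $k\ge n/3$ edges.  Some $r\in R$ carries its
first lift to the second.  Then $rh_t=h'_t$ at its $k-1$ interior vertices.
The automorphism $\theta=r^{-1}\psi^{-1}\phi$ fixes these oriented rails
$h_t$, and hence fixes the generators of their stabilizers.

Let $J$ be the subgroup of elements fixed by $\theta$.  By the
Bestvina--Handel theorem \cite{BH}, the fixed subgroup of an automorphism of
$F$ has rank at most $d$.  The minimal subtree of $J$ contains these rails
and the segment joining the first to the last.  So the core graph of $J$
reads the word of a path with $k-2\ge\lambda g/4$ edges.  In this reading,
each $c$-factor goes at least $L$ times around a closed path, and therefore
does not lie in a single block.  By Proposition~\ref{prop:labels}(ii), the
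core graph is not small.  Thus $J=F$ and $\theta$ is the identity.
\end{proof}

Let $\mathcal G$ be the disjoint union of the core graphs
$\phi(R)\backslash Y_\phi$, with one $\phi$ from each class in $\Out(F)$.
The labels of its closed paths normally generate $N$.  A \emph{piece} is a
reduced word that can be read from two different vertices of $\mathcal G$.
The graphical $C(7)$ condition says that no nontrivial simple closed path is
a concatenation of fewer than seven pieces.  For a graph immersed in the
rose, with finite components, it has the following consequences.
\begin{enumerate}[label=(G\arabic*)]
\item The quotient group is torsion-free, and it is word-hyperbolic if the
graph is finite \cite{Gruber}.
\item The quotient group is virtually cyclic or acylindrically hyperbolic
\cite{GS}.
\item Every nonempty cyclically reduced word which is trivial in the
quotient has a cyclic subword $u$ such that $uv$ labels a simple closed
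path, where $v$ is a product of at most three pieces.
\end{enumerate}
Here (G3) is Greendlinger's lemma.  It follows by applying the curvature
formula of \cite[Chapter~V]{LS} to the diagrams of
\cite[Lemma~2.13]{Gruber}, whose interior arcs are pieces.

\begin{corollary}[The presentation]\label{cor:presentation}
Every piece $p$ has $\mu(p)<2\lambda g$, and $\mathcal G$ satisfies $C(7)$.
The words in \textup{(G3)} satisfy
\[
 \mu(u)\ge g/2,\qquad \mu(v)\le6\lambda g+4.
\]
The group $\Gamma$ is infinite, torsion-free and acylindrically hyperbolic.
\end{corollary}

\begin{proof}
The vertices of $\mathcal G$ correspond to the cosets
$\phi R\in\Aut(F)/R$ for which $1\in Y_\phi$.  A word $p$ is read from such
a vertex exactly when $[1,p]\subset Y_\phi$.  So the bound on pieces is
Proposition~\ref{prop:overlaps}.

A simple closed path in $\mathcal G$ lifts to a period of a line
$\phi\gamma$, where $\gamma$ is the axis of an element of $R$.  By
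Lemma~\ref{lem:runs}, at least $g$ runs begin in each period, so the path
has $\mu\ge g-2$.  Now \eqref{eq:additive} gives $C(7)$ and the bounds on
$u$ and $v$.  In particular $x_1\notin N$, and $\Gamma$ is infinite by (G1).
An infinite Kazhdan group is not virtually cyclic, so (G2) applies.
\end{proof}

\section{Surgery on core graphs}\label{sec:surgery}

We first transfer Proposition~\ref{prop:labels}(ii) to all automorphic
images of the expander.

\begin{lemma}[A long block]\label{lem:block}
Let $u$ be a segment of $Y_\phi$ with $\mu(u)\ge g/2$.  If its label is read
in a small core graph $\Lambda$, then some block has $\mu\ge\eta g$.
\end{lemma}

\begin{proof}
Suppose not.  After deleting its first and last blocks, the reading lies in
the connected union of the arcs that it traverses in full.  A reduced path
can leave the core of this union only in an initial and a terminal part.
Deleting at most $3d$ more blocks at each end, we obtain a segment $u'$ read
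in a small core graph $\Lambda'\subset\Lambda$, made of arcs of $\Lambda$
with $\mu<\eta g$.  By \eqref{eq:additive},
\[
 \mu(u')\ge g/2-(6d+2)(\eta g+2)\ge g/3.
\]
Let $J<F$ be a subgroup with core graph $\Lambda'$ whose minimal subtree
contains $u'$.  Extend $u'$ to a line $\beta$ in that subtree, and to a line
$\phi\gamma$ with $\gamma\subset Y$.

By Lemmas~\ref{lem:runs} and~\ref{lem:invariance}(a), the line
$\phi^{-1}\beta$ meets at least $g/3$ of the rails $h_t$ of $\gamma$.  It
contains the segment of $\gamma$ between any two of them.  Thus the core
graph of $\phi^{-1}(J)$, which is small, reads the word of a path in $\Theta$
with $\lceil g/4\rceil$ edges.  By Proposition~\ref{prop:labels}(ii), one of
its arcs $A$ contains at least $\eps g/4$ consecutive $c$-factors.

A maximal tree in $\Lambda'$ gives a basis $(y_i)$ of $J$ whose members
cross at most $6d$ arcs each.  The axes of the elements $\phi^{-1}(y_i)$ and
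$\phi^{-1}(y_iy_j)$ project onto the core graph of $\phi^{-1}(J)$.  Indeed,
when two axes are disjoint, the axis of the product contains the bridge
between them.  So the axes of the $\phi^{-1}(y_i)$, these bridges, and
their translates form an invariant subtree.

Choose $y$ among the $y_i$ and $y_iy_j$ so that the axis of $\phi^{-1}(y)$
passes over $A$.  One period of this axis contains a lift of $A$.  The
$c$-factors in the lift, other than the first and the last, are entire
intervals of runs, and these runs lie in distinct
$\langle\phi^{-1}(y)\rangle$-orbits.  Each has $\alpha\ge L$.  By
Lemma~\ref{lem:invariance}(a), the axis of $y$ has at least $\eps g/4-2$
orbits of runs.  But a period of this axis consists of at most $12d$ arcs
with $\mu<\eta g$, so it has at most $12d(\eta g+2)$ orbits of runs.  This
contradicts \eqref{eq:constants}.
\end{proof}

For a finitely generated non-cyclic subgroup $J\le F$, let $\mu(J)$ be the
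sum of $\mu$ over the arcs of its core graph.  The move in the next proof is
that of Arzhantseva and Ol'shanskii \cite{AO}, with $\mu$ in place of
length.

\begin{proposition}[Lifting to a basis]\label{prop:basis}
A $d$-tuple in $\Gamma$ either generates a free group or is the image of a
basis of $F$.
\end{proposition}

\begin{proof}
Suppose that the tuple generates a group which is not free.  As $\Gamma$ is
torsion-free, this group is not cyclic.  Among all lifts to $F$ of all
conjugates of the tuple, choose one generating a subgroup $J$ with $\mu(J)$
minimal.  It suffices to show that $J=F$, since $d$ generators of $F$ form a
basis.  Assume instead that the core graph $\Lambda$ of $J$ is small.

The image of $J$ is not free, so $J\cap N\ne1$.  By (G3), the graph
$\Lambda$ reads a word $u$ such that $uv$ labels a simple closed path in
$\mathcal G$, with the bounds of Corollary~\ref{cor:presentation}.  By
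Lemma~\ref{lem:block}, a block $\sigma_0$ of this reading has
$\mu(\sigma_0)\ge\eta g$.

If another block shares edges with $\sigma_0$, their common part is read at
two different places of the simple closed path, and is therefore a piece.
Since $\sigma_0$ is not a piece, that block is not a whole arc, and must be
the first or the last.  Removing at most two pieces from $\sigma_0$ leaves
at most three segments.  One of them, $\sigma$, satisfies
\[
 \mu(\sigma)\ge(\eta g-4\lambda g-8)/3\ge\eta g/4.
\]
The reading has the form $u_1\sigma u_2$, where $u_1$ and $u_2$ use no edge
of $\sigma$.

Attach to $\Lambda$ a path labelled $v$ from the end of the reading to its
beginning, using an edge with empty label if $v$ is empty.  Delete the
interior of $\sigma$, and call the result $\Lambda'$.  Sending $\sigma$ to
$u_1^{-1}v^{-1}u_2^{-1}$ is a homotopy equivalence $\Lambda\to\Lambda'$
which preserves labels modulo $N$.  Hence the image $J'$ of $\pi_1(\Lambda')$
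in $F$ is again generated by a lift of a conjugate of our tuple.

It remains to estimate $\mu(J')$.  The graph $\Lambda'$ is a union of
$O_d(1)$ paths with reduced labels, whose values of $\mu$ add up to at most
$\mu(J)-\mu(\sigma)+\mu(v)+8$.  Fold $\Lambda'$ completely.  These paths map
to reduced paths covering the folded graph, so every vertex of degree one is
the image of one of their endpoints.  As the rank is at most $d$, only
$O_d(1)$ vertices have degree other than two.  Cut the folded graph at these
vertices and at the images of all endpoints.  Each of the $O_d(1)$ resulting
segments is traversed in full by one of the paths, and traversals of
different segments are edge-disjoint subpaths.  The arcs of the core graph
of $J'$ are concatenations of these segments.  Therefore
\eqref{eq:additive} gives
\[
 \mu(J')\le\mu(J)-\mu(\sigma)+\mu(v)+O_d(1)
        \le\mu(J)-(\eta/4-6\lambda)g+O_d(1)<\mu(J),
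\]
contrary to the choice of $J$.
\end{proof}

\section{Proof of the theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:kazhdan} and Corollary~\ref{cor:presentation}, the group
$\Gamma$ is an infinite, torsion-free, acylindrically hyperbolic Kazhdan
group.  In particular it is not free.  By Proposition~\ref{prop:basis},
every generating $d$-tuple is the image of a basis of $F$, and every other
$d$-tuple generates a free group.

Since $N$ is characteristic, $\Aut(F)$ acts on $\Gamma$ by automorphisms.
It is transitive on bases of $F$, and hence on generating $d$-tuples of
$\Gamma$.  No entry of such a tuple is trivial, because $x_1\notin N$.  Thus
$d(\Gamma)=d$.  Automorphisms preserve Kazhdan constants, so
\[
 \kk_{\le d}(\Gamma)=\kk\bigl(\Gamma,\{x_1N,\ldots,x_dN\}\bigr)>0.\qedhere
\]
\end{proof}

\section{One extra generator: highly transitive groups}\label{sec:extra}

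From here on, $\Gamma$ is a general finitely generated group with a minimal
generating tuple $s_1,\ldots,s_d$.  An action is \emph{highly transitive} if
it is $k$-transitive for every $k$.  Hull and Osin \cite{HO} proved that
every countable acylindrically hyperbolic group has such an action on an
infinite set.  We combine this with two-sided corrections of the
generators, as in \cite{GLY}.

\begin{proof}[Proof of Theorem~\ref{thm:extra}]
Let $\Gamma$ act highly transitively on an infinite set $\Omega$, and fix
$M\ge1$.  Let $I$ be the set of $i$ for which $s_i$ moves infinitely many
points.  We can choose distinct points $p_0,\ldots,p_{(2d+1)M}$, fixed by
every $s_i$ with $i\notin I$, such that
\[
 s_ip_{2iM+j}=p_{(2i-1)M+j},\qquad i\in I,\quad 0\le j<M.
\]
Choose $t\in\Gamma$ with $tp_k=p_{k+1}$ for $0\le k<(2d+1)M$.  Put
$y_i=t^{-(2i-1)M}s_it^{2iM}$ for $i\in I$, and $y_i=s_i$ otherwise.  The set
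$\{t,y_1,\ldots,y_d\}$ generates $\Gamma$.  The normalized indicator
function of $\{p_0,\ldots,p_{M-1}\}$ is fixed by every $y_i$ and moved a
distance $\sqrt{2/M}$ by $t$.  As $\ell^2(\Omega)$ has no nonzero invariant
vector, $\kk_{\le d+1}(\Gamma)\le\sqrt{2/M}$.
\end{proof}

\section{Hyperbolic and linear groups}\label{sec:hyperbolic}

We use Yao's quasi-regular estimate \cite{Yao}, in the form of
\cite[Lemma~3.1]{GLY}: if $\Gamma=\langle t,Z\rangle$ with $Z$ finite, and
\[
 H_M=\langle t^jzt^{-j}:z\in Z,\ 0\le j\le M\rangle
\]
has infinite index, then $\kk(\Gamma,\{t\}\cup Z)\le\sqrt{2/(M+1)}$.

Let $\Gamma$ be torsion-free and hyperbolic.  The stabilizer of either fixed
point $s^\pm\in\partial\Gamma$ of an element $s\ne1$ is the maximal cyclic
subgroup containing $s$, which is malnormal.  In particular, no element
sends $s^+$ to $s^-$.  Say that a sequence $(b_n)$ has \emph{poles} $(p,q)$
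if $b_n\to p$ locally uniformly off $q$ and $b_n^{-1}\to q$ locally
uniformly off $p$.  If $sp\ne q$, then $(b_nsb_n)$ has the same poles.

\begin{proof}[Proof of Theorem~\ref{thm:hyperbolic}]
We may assume that $\Gamma$ has property~$(T)$, so that free subgroups have
infinite index.  Given $M\ge1$, it suffices to find a generating set
$\{t\}\cup Z$ of size $d$ for which $H_M$ is free.  Since $\Gamma$ is not
abelian, we may assume that $s_1$ and $s_2$ do not commute.

Suppose first that $d\ge3$.  Put
\[
 t=s_1,\qquad b_n=s_2^ns_3s_2^n,\qquad
 b_{i,n}=t^{i(M+1)}b_nt^{-i(M+1)},
\]
and let $Z$ consist of $b_n$ and the elements $b_{i,n}s_ib_{i,n}$ for
$i\ne1,3$.  Then $\{t\}\cup Z$ generates $\Gamma$.  The defining generators
of $H_M$ have poles $(t^ks_2^+,t^ks_2^-)$ for distinct integers $k$.  All
these points are distinct, so $H_M$ is free for large $n$ by ping-pong.

Now let $d=2$, and put $u=s_2s_1s_2^{-1}s_1^{-1}$.  The sequence
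$(s_1s_2^k)$ has poles $(s_1s_2^+,s_2^-)$, which lie in different
$\Gamma$-orbits.  Neither is fixed by $u$, since otherwise $s_2$ and
$s_1s_2s_1^{-1}$ would share a fixed point.  So the poles have disjoint
closed neighborhoods $P,Q$ such that every nontrivial power of $u$ maps
$P\cup Q$ into $O=\partial\Gamma\setminus(P\cup Q)$.  Take $t=s_1s_2^k$ with
$k$ so large that
\[
 t(\partial\Gamma\setminus Q)\subset\Int P,\qquad
 t^{-1}(\partial\Gamma\setminus P)\subset\Int Q.
\]
The open sets $t^jO$ are pairwise disjoint.  Nontrivial powers of
$u_j=t^jut^{-j}$ map the complement of $t^jO$ into $t^jO$.  Hence
$C=\langle u_0,\ldots,u_{M-1}\rangle$ is free, and the $C$-translates of
\[
 E=\partial\Gamma\setminus\bigcup_{0\le j<M}t^jO
\]
are pairwise disjoint.  Note that $t^-\in\Int E$.

We have $s_2ts_2^{-1}=ut$, so $p=s_2t^+$ is the attracting point of $ut$.
Since $ut$ maps $uP$ into itself, $p\in uP\subset O$.  Moreover,
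\[
 p=(ut)^Mp=u_0\cdots u_{M-1}\,t^Mp,
\]
and $t^Mp\in t^MO$ is an interior point of $E$ different from $t^-$.  Thus
$p$ and $t^-$ have neighborhoods all of whose $C$-translates are pairwise
disjoint.  The sequence $(s_2t^n)$ has poles $(p,t^-)$.  For $y=s_2t^n$ with
$n$ large, ping-pong gives $\langle C,y\rangle=C*\langle y\rangle$, a free
group.  The pair $\{t,y\}$ generates $\Gamma$.  Finally,
$tyt^{-1}=u^{-1}y$, so for $Z=\{y\}$ we have $H_M=\langle C,y\rangle$.
\end{proof}

\begin{remark}[Finite presentability]
The group of Theorem~\ref{thm:main} is not finitely presented.  Otherwise
finitely many components of $\mathcal G$ would define it.  It would then be
hyperbolic by (G1), contrary to Theorem~\ref{thm:hyperbolic}.
\end{remark}

We end with the linear example.  It uses the braid group $B_4$, as do the
characteristic finite quotients of Chen, Lubotzky and Tiep \cite{CLT}.

\begin{proposition}[A rigid Nielsen class]\label{prop:linear}
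There is a linear group, commensurable with $\mathrm{SL}_{28}(\mathbb Z)^4$,
with a generating pair such that all pairs Nielsen equivalent to it have the
same positive Kazhdan constant.
\end{proposition}

\begin{proof}
The group $B_4$ has a normal subgroup $F_2$ containing
$\sigma_1\sigma_3^{-1}$, on which it induces all automorphisms of
determinant one \cite{DFG}.  Hence, in any quotient of $B_4$, the images of
all bases of $F_2$ are conjugate up to order.  It suffices to find a
quotient in which the image of $F_2$ is commensurable with $G^4$, where
$G=\mathrm{SL}_{28}(\mathbb Z)$.

The group $G$ is generated by two elements of orders $2$ and $3$ \cite{TWG},
so there is a surjection $q:B_3\to G$.  The element $q(\sigma_1^2)$ is not
central, since its normal closure has finite index.  For $1\le i\le4$,
define $\rho_i$ on the pure braid group $P_4$ by erasing the $i$-th strand
and applying $q$.  Conjugation by $B_4$ permutes the kernels $N_i$ of these
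maps.  So their intersection is normal in $B_4$, and we take the quotient by
it.

Put $A=F_2\cap P_4$.  Each of $\rho_4(A)$, $\rho_4(N_1)$, $\rho_4(N_2)$,
$\rho_4(N_3)$ is normal in the finite-index subgroup $\rho_4(P_4)$ of $G$,
and contains a conjugate of $q(\sigma_1^2)$.  By Margulis's normal subgroup
theorem, they and their iterated commutators have finite index in $G$.  The
subgroup $[[[A,N_1],N_2],N_3]$ of $A$ is thus killed by
$\rho_1,\rho_2,\rho_3$ and mapped by $\rho_4$ onto a subgroup of finite
index.  By symmetry, $(\rho_1,\ldots,\rho_4)(A)$ has finite index in $G^4$.
\end{proof}

\end{document}
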